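\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cl}{\mathrm{cl}}

\title{Design-Based Minimax Rates under Two-Way Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how accurately an average treatment effect can be estimated when sampling and assignment are clustered on two dimensions, potential outcomes are fixed and arbitrary, and the mechanism is unknown. The minimax rate is found, up to a factor $n^{o(1)}$, for every layout of clusters and at five levels of overlap. Under unit-level overlap, a weighting estimator has error $n^{-1/2+o(1)}$, nearly as if there were no clustering. This holds however large and unbalanced the clusters are, and the mechanism need not be smooth. In contrast, the uncertainty reported by two-way clustered standard errors is unavoidable when whole clusters on both dimensions can be missing from an arm, or when the mechanism may differ across units.
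\end{abstract}

\section{Introduction}

Two-way clustered confidence intervals are often much wider than unclustered ones. The design-based approach of \citet{abadie2020,abadie2023} attributes such uncertainty to the way units are sampled and assigned. \citet{yap2023} carried this approach to two dimensions. He showed that the variance estimator of \citet{cgm2011}, henceforth CGM, can be too small, while the alternative of \citet{ddg2018}, henceforth CGM2, is safe but often far too large. Later papers obtain tighter variance bounds by using covariates \citep{xuyap2024}, eigenvalue truncation \citep{yap2026}, or knowledge of the design \citep{klosinroth2026}. They take a conventional point estimator as given, so the intervals they produce cannot be shorter in order than its standard deviation. This leaves open whether the loss of precision belongs to the design or only to the estimator.

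With one dimension the answer is simple. If every cluster is large and contains treated and untreated units, averaging within clusters removes the effect of clustered assignment. With two dimensions a cell may hold a single unit, so there is nothing to average within. Weights that balance rows and columns have to be estimated instead. Their errors are shared by many units, and no outcome model is available to absorb them. Symmetry disposes of this problem in a complete array. It is of no help when rows meet columns in an irregular pattern, as they do in most applications.

This paper answers the question for all such patterns. Suppose that one unknown function turns independent cluster, cell and unit shocks into sampling and treatment indicators. Theorem \ref{thm:main} shows that under an overlap condition, some weighting estimator has mean squared error at most $n^{o(1)}n^{-2}$ times the sum of squared \emph{cell} sizes. Under unit-level overlap the bound becomes $n^{-1+o(1)}$. For the difference in means, the corresponding sum runs over squared \emph{cluster} sizes. Theorem \ref{thm:minimax} adds three weaker levels of overlap and gives matching lower bounds at all five. Theorem \ref{thm:hetero} shows that a common mechanism is essential: without one, no estimator improves on the rate of the difference in means.

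Several strands of work are related. Design-based minimax theory has dealt with designs that are known or chosen by the researcher \citep{aronow2026,kandiros2026}. \citet{arkhangelsky2024} reweight the two-way fixed effects regression in a complete panel, starting from a model of assignment. \citet{hoshino2024} and \citet{athey2025} let latent row and column variables confound treatment, and use the same variables to model outcomes. \citet{menzel2021} shows that means of exchangeable arrays converge faster when row and column components vanish, and the weights here are built to make them vanish. Balancing two margins goes back to \citet{deming1940}, and \citet{bickel1991} and \citet{liu2024} analyze it for independent data through conditional expectation operators. The repeated correction in my proof is similar in spirit to higher-order influence functions \citep{robins2008} and to the golfing scheme of \citet{gross2011}. I know of no earlier near-parametric rate for an unknown two-way mechanism on an arbitrary layout.

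\section{Setting}

A population has $n$ units. Unit $i$ lies in cluster $g(i)$ on dimension $G$ and in cluster $h(i)$ on dimension $H$, and its cell is $m(i)=(g(i),h(i))$. Write $N^G_g$, $N^H_h$ and $N^M_m$ for the sizes of clusters and cells. I call the list of cluster labels the \emph{layout}. It is known and unrestricted. The potential outcomes $y_i(0),y_i(1)$ are fixed numbers, and the estimand is
\[
\tau=\frac1n\sum_{i=1}^n\big(y_i(1)-y_i(0)\big).
\]
With sampling indicator $R_i$ and treatment $W_i$, put $D_i(w)=R_i1\{W_i=w\}$. The data are $D_i(w)$ and $D_i(w)y_i(w)$ for all $i$ and $w\in\{0,1\}$.

\begin{assumption}\label{as:mech}
For an unknown measurable function $f$,
\[
(R_i,W_i)=f\big(A_{g(i)},B_{h(i)},C_{m(i)},e_i\big),
\]
where the shocks $A_g,B_h,C_m,e_i$ are unobserved, independent and uniform on $[0,1]$.
\end{assumption}

This is the usual representation of a two-way clustered array, imposed on the design alone. Uniformity of the shocks is a normalization. The sampling and assignment mechanisms described in Sections 2.1 and 2.2 of \citet{yap2023} all have this form.

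\subsection{Five Levels of Overlap}

Fix $\varepsilon\in(0,1/3]$. Let $D$ stand for $D_i(w)$, and let $A,B,C$ be the cluster and cell shocks of unit $i$. The class $\F_j$ consists of the mechanisms $f$ that meet the $j$th condition of Table \ref{tab:rates} for both values of $w$. The classes shrink as $j$ increases.

\begin{table}[ht]
\centering
\caption{Overlap and minimax risk}\label{tab:rates}
\begin{tabular}{lll}
\toprule
Class & Condition & $\Gamma_j$\\
\midrule
$\F_1$ & $E[D]\ge\varepsilon$ & $\sum_g(N^G_g)^2+\sum_h(N^H_h)^2$\\[2pt]
$\F_2$ & $E[D\mid B]\ge\varepsilon$ & $\sum_g(N^G_g)^2$\\[2pt]
$\F_3$ & $E[D\mid A]\ge\varepsilon$ and $E[D\mid B]\ge\varepsilon$ & $\max_U|U|^2/\cl(U)$\\[2pt]
$\F_4$ & $E[D(\phi(A)+\psi(B))^2]\ge\varepsilon E[(\phi(A)+\psi(B))^2]$ for all $\phi,\psi\in L^2$ & $\sum_m(N^M_m)^2$\\[2pt]
$\F_5$ & $E[D\mid A,B,C]\ge\varepsilon$ & $n$\\
\bottomrule
\end{tabular}
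\par\smallskip
\begin{minipage}{0.95\textwidth}\footnotesize
Notes: The minimax mean squared error is $\Gamma_j/n^2$ up to a factor $n^{o(1)}$. The maximum is over nonempty sets $U$ of units, and $\cl(U)$ counts the clusters, on both dimensions, that meet $U$.
\end{minipage}
\end{table}

I refer to the fourth condition as additive overlap and to the fifth as unit-level overlap. Additive overlap says that a function of the form ``row effect plus column effect'' cannot be small on one arm unless it is small overall. It is a population version of the connectedness that identifies two-way fixed effects, and it allows treatment to be a deterministic function of the two cluster shocks.

\section{Weighting Estimator and Risk}

A \emph{weighting estimator} has the form
\[
\tilde\tau=\frac1n\sum_{i=1}^n\big(q_i(1)y_i(1)-q_i(0)y_i(0)\big),
\]
where the vector $q(w)$ is a function of $(D_1(w),\dots,D_n(w))$, and $q_i(w)=0$ whenever $D_i(w)=0$. The weights may be negative. They may use the layout, but not the outcomes or $f$. I first bound the error of such an estimator and then compare it with all estimators.

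\subsection{Finite Sample Properties of the Weighting Estimator}\label{sec:upper}

\begin{theorem}\label{thm:main}
Let Assumption \ref{as:mech} hold and let $\gamma>0$. There is a constant $K=K(\varepsilon,\gamma)$ such that for every layout:
\begin{enumerate}
\item[(a)] there is a weighting estimator that satisfies, for all $f\in\F_4$ and all potential outcomes,
\[
E(\tilde\tau-\tau)^2\le\frac{Kn^\gamma}{n^2}\sum_{i=1}^nN^M_{m(i)}\big(y_i(1)^2+y_i(0)^2\big);
\]
\item[(b)] there is a weighting estimator that satisfies, for all $f\in\F_5$ and all potential outcomes,
\[
E(\tilde\tau-\tau)^2\le\frac{Kn^\gamma}{n^2}\sum_{i=1}^n\big(y_i(1)^2+y_i(0)^2\big).
\]
\end{enumerate}
\end{theorem}

Cluster sizes appear in neither bound. One cluster may contain half of the population, and $f$ may change with $n$ and be arbitrarily rough. Two simple results explain why such bounds are plausible. The first concerns an oracle who knows $f$ and sees the shocks.

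\begin{lemma}\label{lem:oracle}
For $f\in\F_4$ and either arm, there is a function $\omega(A,B)=\phi(A)+\psi(B)$ such that $\delta=D\omega-1$ has $E[\delta\mid A]=E[\delta\mid B]=0$ and $E\delta^2\le1/\varepsilon$. The values of $\delta$ at units in different cells are uncorrelated.
\end{lemma}

In a complete array a familiar estimator does as well as the oracle, up to a constant. In each arm, regress the observed outcomes on a constant and both sets of cluster dummies, with ridge penalty one. Impute the missing outcomes by fitted values, and average. Equivalently, choose $q$, vanishing where $D_i=0$, to minimize
\begin{equation}\label{eq:ridge}
\sum_ix_i^2+\sum_g\Big(\sum_{i:g(i)=g}x_i\Big)^2+\sum_h\Big(\sum_{i:h(i)=h}x_i\Big)^2+\Big(\sum_ix_i\Big)^2,\qquad x=q-\one .
\end{equation}

\begin{proposition}\label{prop:complete}
Suppose that each dimension has at least two clusters and that every pair $(g,h)$ contains exactly one unit. For $f\in\F_4$, the weights minimizing \eqref{eq:ridge} give
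\[
E(\tilde\tau-\tau)^2\le\frac{32}{\varepsilon n^2}\sum_{i=1}^n\big(y_i(1)^2+y_i(0)^2\big).
\]
\end{proposition}

The proof uses the symmetry of the array, so Theorem \ref{thm:main} needs a different construction. In outline, the layout is cut into pieces in which rows have at most about $k$ units and all clusters have at least $k$ neighbors. A random walk along the units observed in the arm estimates oracle-type weights to within roughly $k^{-1/2}$. That is not accurate enough, because the errors are shared across rows. However, their second moment matrices span a space of small dimension as $f$ varies, so a single matrix dominates them all. With that matrix, the shared error in one half of the rows can be predicted from the other half and subtracted. The subtraction creates a new error, smaller by a factor of about $k^{-1/2}$, which is treated in the same way. A bounded number of rounds suffices.

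Because the layout is arbitrary, the theorem can be applied to whatever sample happens to be drawn.

\begin{corollary}\label{cor:sample}
Suppose that treatment follows a mechanism in $\F_5$ with $R\equiv1$, and that $|y_i(w)|\le1$. Let a sample of size $N\ge1$ be drawn by any scheme independent of the treatment shocks, and let $\tau_S$ be the average effect in the sample. There is an estimator, using only the sampled units and their labels, with $E[(\tilde\tau-\tau_S)^2\mid\text{sample}]\le KN^{\gamma-1}$.
\end{corollary}

Thus, under unit-level overlap, only the sampling error $\tau_S-\tau$ can keep the rate polynomially away from $N^{-1/2}$.

\subsection{Minimax Risk}\label{sec:minimax}

For a given layout, define
\[
\mathrm{Risk}_j=\inf_{\hat\tau}\ \sup_{f\in\F_j}\ \sup_{|y_i(w)|\le1}E(\hat\tau-\tau)^2,
\]
where the infimum is over all estimators, linear or not.

\begin{theorem}\label{thm:minimax}
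Let Assumption \ref{as:mech} hold and let $\gamma>0$. There is a constant $K=K(\varepsilon,\gamma)$ such that for every layout and $j=1,\dots,5$,
\[
\frac{\Gamma_j}{360\,n^2}\le\mathrm{Risk}_j\le Kn^\gamma\,\frac{\Gamma_j}{n^2}.
\]
For $j=2,3$ the factor $n^\gamma$ can be replaced by $(1+\log n)^3$. For $j=1$ it can be dropped, and the difference in means attains the bound.
\end{theorem}

Under the regularity conditions of \citet{yap2023}, the asymptotic variance of the difference in means has exact order $\Gamma_1/n^2$. Two-way clustered standard errors therefore reflect the difficulty of the problem in $\F_1$. In $\F_2$, the same role is played by clustering on $G$ alone. In $\F_4$ it is played by clustering on cells, and in $\F_5$ by no clustering.

Assumption \ref{as:mech} requires the same $f$ for every unit. The high-level assumption in \citet{yap2023} does not: it asks for equal marginal probabilities and for independence between units with no cluster in common. The difference matters.

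\begin{theorem}\label{thm:hetero}
Allow each unit its own unknown mechanism $f_i\in\F_5$, with $\varepsilon=1/3$, $R_i=1$ and $P(W_i=1)=1/2$. For every layout, the minimax risk over $|y_i(w)|\le1$ is at least $\Gamma_1/(72n^2)$. The difference in means attains this order.
\end{theorem}

The same rates govern confidence intervals.

\begin{corollary}\label{cor:ci}
Let $j\in\{4,5\}$ and $\alpha\in(0,0.1]$, and consider intervals that cover $\tau$ with probability at least $1-\alpha$ for all $f\in\F_j$ and $|y_i(w)|\le1$. One such interval is $\tilde\tau\pm n^{-1}(Kn^\gamma\Gamma_j/\alpha)^{1/2}$, with $K=K(\varepsilon,\gamma)$. Every such interval has worst-case expected length at least $\sqrt{\Gamma_j}/(250n)$.
\end{corollary}

\section{Examples}

This section applies the results to three designs from \citet{yap2023} and to one deterministic rule.

\emph{Two-way assignment.} Let everyone be sampled, and let unit $i$ be treated with probability $a_{g(i)}b_{h(i)}\in[\varepsilon,1-\varepsilon]$, where the $a_g$ and $b_h$ are independent draws from two unknown distributions. Suppose that $y_i(0)=0$ and that $y_i(1)=\pm1$ is constant within $G$ clusters and sums to zero. Conditioning on the $a_g$ shows that the linearized difference in means has variance at least $\mathrm{Var}(a)(Ea)^{-2}\,\Gamma_2/n^2$. With $\sqrt n$ equal clusters on $G$, its standard deviation is at least of order $n^{-1/4}$. With a fixed number of clusters it does not shrink at all. Since $f\in\F_5$, Theorem \ref{thm:main} gives an error of $n^{-1/2+o(1)}$ in both cases.

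\emph{Sampling on $G$ and assignment on $H$.} Let $G$ clusters be sampled with a fixed probability below one, and let the treatment probabilities of $H$ clusters stay away from zero and one. Then $f\in\F_2$ for some $\varepsilon$, and Lemma \ref{lem:missing} gives a lower bound of order $\Gamma_2/n^2$. The sampling dimension is costly, and the assignment dimension costs at most logarithmic factors.

\emph{Treatment only when both clusters are selected.} Here a cluster on either dimension has no treated unit with probability bounded away from zero. By Lemma \ref{lem:missing}, the order $\Gamma_1/n^2$ cannot be improved even when the design is known.

\emph{A deterministic rule.} Let $R_i=1$, and let $W_i=1$ exactly when the fractional part of $A_{g(i)}+B_{h(i)}$ is below $1/2$. The nonconstant Fourier coefficients of a half circle are at most $1/\pi$ in modulus, so $f\in\F_4$ with $\varepsilon=1/2-1/\pi$. With at most one unit per cell the error is again $n^{-1/2+o(1)}$, although only one random number per cluster is drawn.

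Taken together, the results say that the cost of clustering depends on overlap and on whether the mechanism is common to all units. They have limits. The general estimator is built to establish a rate, its constants are large, and I do not propose it for routine use. Proposition \ref{prop:complete} supplies a practical estimator only for complete arrays. I do not prove a limit distribution, and the intervals in Corollary \ref{cor:ci} rely on Chebyshev's inequality. Whether the factor $n^{o(1)}$ can be removed, and what happens with three or more dimensions, remain open.

\appendix

\section{Least Favorable Populations}\label{sec:lower}

This appendix proves the lower bounds. Throughout, $y_i(0)=0$. I draw the remaining parameters from a prior, and use the fact that the worst-case risk is at least the Bayes risk.

\begin{lemma}\label{lem:missing}
Partition the units into groups $c$ of sizes $N_c$. Under any design, every estimator has worst-case risk over $|y_i(w)|\le1$ at least
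\[
n^{-2}\sum_cN_c^2\,P\big(D_i(1)=0\text{ for all }i\in c\big).
\]
\end{lemma}

\begin{proof}
Give each group an independent random sign, and let $y_i(1)$ be the sign of the group of $i$. The posterior variance of $n\tau$ is the sum of $N_c^2$ over groups with no unit observed under treatment.
\end{proof}

\begin{proof}[Lower bounds in Theorem \ref{thm:minimax}]
Let $R_i=1$ and assign treatment by one fair coin per group. If the groups are $H$ clusters, $G$ clusters, cells or single units, the mechanism lies in $\F_1$, $\F_2$, $\F_4$ or $\F_5$ respectively. Lemma \ref{lem:missing} gives $\mathrm{Risk}_j\ge\Gamma_j/(2n^2)$ for $j=2,4,5$. Taking the worse of the two dimensions gives $\mathrm{Risk}_1\ge\Gamma_1/(4n^2)$.

For $j=3$, put $a_g=1\{A_g\le1/3\}$, $b_h=1\{B_h\le2/3\}$ and $W_i=1\{a_{g(i)}=b_{h(i)}\}$. This mechanism lies in $\F_3$. Fix a set $U$ and let
\[
y_i(1)=\tfrac12\big(\xi_{g(i)}+\zeta_{h(i)}\big)1\{i\in U\}.
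\]
Here the $\xi_g$ and $\zeta_h$, one for each cluster meeting $U$, are independent with density $\frac{15}{16}(1-t^2)^2$ on $[-1,1]$. This density has Fisher information $10$.

Condition on $(a,b)$, and let $\partial$ be the derivative in the direction that raises each $\xi_g$ at rate $a_g$ and lowers each $\zeta_h$ at rate $b_h$. The data are constant in this direction. Let $s$ be $\partial$ applied to the log prior density, so that $Es^2\le10\,\cl(U)$. Integrating by parts, as in the van Trees inequality, gives for any bounded estimator
\[
E[(\hat\tau-\tau)s]=E[\partial\tau]=\frac1{2n}\sum_{i\in U}E[a_{g(i)}-b_{h(i)}]=-\frac{|U|}{6n}.
\]
Bounded estimators suffice because $|\tau|\le1$. By Cauchy--Schwarz, the Bayes risk is at least $|U|^2/(360n^2\cl(U))$.
\end{proof}

\begin{proof}[Lower bound in Theorem \ref{thm:hetero}]
Let $a_g$ be independent random signs, and consider two priors. In the first, $a_g$ is a function of $A_g$, the $y_i(1)$ are independent random signs, and unit $i$ is treated with probability $\frac12(1+y_i(1)a_{g(i)}/3)$. In the second, the $a_g$ are drawn by the prior, the $y_i(1)=\pm1$ are conditionally independent with mean $a_{g(i)}/3$, and treatment is by independent fair coins. Both are supported on the stated class.

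In both cases the units are independent given $a$, with $P(W_i=1,y_i(1)=\pm1\mid a)=\frac14(1\pm a_{g(i)}/3)$. So the joint law of $a$ and the data is the same. For an untreated unit, however, the conditional mean of $y_i(1)$ is $-a_{g(i)}/3$ under the first prior and $a_{g(i)}/3$ under the second. The conditional means of $\tau$ therefore differ by $\frac2{3n}\sum_ga_gN_{g0}$, where $N_{g0}$ counts the untreated units in $g$. These counts are independent of $a$, so the two Bayes risks sum to at least
\[
\frac12\cdot\frac4{9n^2}\sum_gEN_{g0}^2\ge\frac1{18n^2}\sum_g(N^G_g)^2 .
\]
Now take the larger of the two risks and the worse of the two dimensions.
\end{proof}

\section{Proofs}\label{sec:proofs}

The two arms are handled separately, so fix $w$ and drop it from the notation. Constants $K$ depend only on $(\varepsilon,\gamma)$ and may change from line to line. Enlarging $K$ takes care of small $n$, so I assume that $n$ is large. The symbol $\preceq$ is the positive semidefinite order, $\odot$ is the entrywise product, and $|\cdot|$ is the Euclidean norm of a vector.

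Say that a set $U$ of units has \emph{cost} $\kappa$ in a class if there are weights $(q_i)_{i\in U}$, computed from $(D_1,\dots,D_n)$ and vanishing where $D_i=0$, such that
\[
E[(q-\one)(q-\one)']\preceq\kappa I\quad\text{for every $f$ in the class.}
\]
By the Minkowski and Cauchy--Schwarz inequalities, costs add over disjoint unions. Suppose next that the units are divided into layers $1,2,\dots$, each of cost $\kappa$, with unit $i$ in layer $l(i)$. Writing $y_{(l)}$ for the outcomes in layer $l$, the same inequalities give
\begin{equation}\label{eq:layers}
E\big(y'(q-\one)\big)^2\le\kappa\Big(\sum_l|y_{(l)}|\Big)^2\le\kappa(1+\log n)\sum_il(i)y_i^2 .
\end{equation}

\subsection{Proofs for Section \ref{sec:upper}}

\begin{proof}[Proof of Lemma \ref{lem:oracle}]
The functions $\phi(A)+\psi(B)$ form a closed subspace of $L^2$. On it, $E[D\omega\omega']$ is an inner product equivalent to the usual one. By the Riesz theorem there is an $\omega$ in the subspace with $E[D\omega\omega']=E\omega'$ for all $\omega'$ in it. This gives the two conditional means. Also $E[D\omega^2]=E\omega\le(E[D\omega^2]/\varepsilon)^{1/2}$, so $E\delta^2\le E[D\omega^2]\le1/\varepsilon$. Units in different cells share at most one shock, which is a cluster shock, and $\delta$ has mean zero given that shock.
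\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:complete}]
Let there be $n_G$ rows and $n_H$ columns. The objective \eqref{eq:ridge} is $x'\Omega x$ with $\Omega=(I+\one\one')\otimes(I+\one\one')$. Its minimizer is unique, so it is equivariant under permutations of rows and of columns. Hence $Exx'$ acts as a scalar on each of four subspaces: constants, row contrasts, column contrasts and interactions. The trace of $\Omega$ on each is at least $(n_G-1)(n_H-1)\ge n/4$. The oracle weights are feasible, so
\[
\frac n4\,\|Exx'\|\le E[x'\Omega x]\le E[\delta'\Omega\delta]\le\frac{\operatorname{tr}\Omega}{\varepsilon}=\frac{4n}\varepsilon .
\]
Each arm therefore has cost $16/\varepsilon$.
\end{proof}

To prove Theorem \ref{thm:main}, I first reduce it to a statement about a single piece of the layout. Put $d_0=\lceil\varepsilon^{-1}\log n\rceil$.

\begin{lemma}\label{lem:stars}
(a) Let $U$ be divided into groups. Suppose that, given some $\sigma$-field, the $D_i$ with $i\in U$ are independent, with a success probability that is constant within groups and at least $\varepsilon$. If there is only one group, or if every group has at least $d_0$ units, then $U$ has cost $4/\varepsilon$.

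(b) If no two units of $U$ share a $G$ cluster, then $U$ has cost $K\log n$ in $\F_2$.
\end{lemma}

\begin{proof}
(a) Work conditionally. In a group of size $d$ with probability $p$ and $S$ successes, let $q_i=dD_i/S$, with $q_i=0$ if $S=0$. By exchangeability, the second moment matrix of $q-\one$ in the group has two eigenvalues. On constants it is $d(1-p)^d\le1/\varepsilon$. On contrasts, for $d\ge2$, it is at most
\[
\frac{E|q|^2}{d-1}\le\frac{2d^2}{d-1}E\frac1{S+1}\le\frac{2d^2}{(d^2-1)p}\le\frac3\varepsilon .
\]
Different groups are independent. If all have $d\ge d_0$, then $|Eq_i-1|=(1-p)^d\le1/n$, so the means add at most $1$ to the cost.

(b) Group the units by $H$ cluster. Part (a), given the $B_h$, covers the groups with at least $d_0$ units. Split the other units into at most $d_0$ sets, each with at most one unit per group. Within such a set the $D_i$ are i.i.d., so (a) applies with one group.
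\end{proof}

\begin{lemma}\label{lem:cores}
Any set of units can be partitioned into at most $2(1+\log_2n)$ pieces. Each piece $U$ comes with an integer $k\le n$ and a set $U^+\supseteq U$, contained in the given set, such that:
\begin{enumerate}
\item[(i)] every cluster that meets $U^+$ contains at least $k$ units of $U^+$;
\item[(ii)] on one of the two dimensions, every cluster contains fewer than $2k$ units of $U$.
\end{enumerate}
Such a piece has cost $Kk\log n$ in $\F_3$.
\end{lemma}

\begin{proof}
Let $U_1$ be the given set. For $k=1,2,4,\dots$, obtain $U_{2k}$ from $U_k$ by repeatedly choosing a cluster with between $1$ and $2k-1$ remaining units and deleting those units, until no such cluster is left. Split $U_k\setminus U_{2k}$ in two, according to the dimension of the cluster that caused the deletion, and take $U^+=U_k$. For the cost, divide a piece into fewer than $2k$ sets, each with at most one unit per cluster on the dimension in (ii). Then apply Lemma \ref{lem:stars}(b), exchanging $G$ and $H$ if necessary.
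\end{proof}

\begin{proposition}\label{prop:piece}
Let $U$, $U^+$ and $k$ be as in Lemma \ref{lem:cores}. If $k\ge n^\gamma$ and no two units of $U^+$ share a cell, then $U$ has cost $(\log n)^K$ in $\F_4$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Proposition \ref{prop:piece}]
Take a set with at most one unit per cell, and cut it into pieces. Use Lemma \ref{lem:cores} for pieces with $k<n^\gamma$ and Proposition \ref{prop:piece} for the rest. The set has cost at most $Kn^{2\gamma}$ in $\F_4$. For (a), number the units within each cell and apply \eqref{eq:layers} with $l(i)\le N^M_{m(i)}$. For (b), the cells with at least $d_0$ units together have cost $4/\varepsilon$, by Lemma \ref{lem:stars}(a) given all cluster and cell shocks. The other cells make up at most $d_0$ layers. Since $\gamma$ is arbitrary, both claims follow.
\end{proof}

The rest of this subsection proves Proposition \ref{prop:piece}. Write $a\lesssim b$ for $a\le(\log n)^Kb$, and likewise for matrices. An event holds \emph{with overwhelming probability} if its failure probability is eventually below every fixed negative power of $n$, uniformly in $f$ and the layout. I use two published inequalities.

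\begin{itemize}
\item \citet[Theorem 6.7]{blm2013}. Let $\varphi$ be a function of a vector $\zeta$ of independent variables. Suppose that changing coordinate $j$ of $\zeta$ alters $\varphi$ by at most $c_j(\zeta)$, where $\sum_jc_j(\zeta)^2\le V$ for all $\zeta$. Then $P(|\varphi-E\varphi|>t)\le2e^{-t^2/(2V)}$.
\item \citet[Theorem 4.1]{tropp2012}. For fixed symmetric $d\times d$ matrices $T_j$ and independent random signs $s_j$, one has $P(\|\sum_js_jT_j\|\ge t)\le2d\exp\{-t^2/(2\|\sum_jT_j^2\|)\}$.
\end{itemize}

View $U^+$ as a simple bipartite graph whose vertices are clusters and whose edges are units. Its degrees are at least $k$. Each vertex has one shock, and each edge has the shock $(C_{m(i)},e_i)$. All of these are independent. By symmetry, assume that (ii) holds on $G$. Call the $G$ clusters rows and the $H$ clusters columns.

Split the rows into two sets so that every column has at least $k/4$ neighbors in each. Such a split exists, because by Hoeffding's inequality a random one fails with probability at most $2ne^{-k/8}<1$. Costs add, so it suffices to treat the units of $U$ in one of the two sets, denoted $\cR$. Call a vertex \emph{open} if it is not in $\cR$. Every vertex has at least $k/4$ open neighbors.

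\subsubsection*{Step 1: Population weights}

The \emph{type} $t_c$ of a vertex $c$ is its dimension together with its shock. For an edge whose ends have types $t$ and $t'$, define
\[
p(t)=E[D\mid t]\ge\varepsilon,\qquad(Q\phi)(t)=E[D\phi(t')\mid t]/p(t).
\]
Let $\mu=ED$, and let $\nu$ be the law of $(A,B)$ given $D=1$. Then $Q$ is conditional expectation under $\nu$. If $\phi(A)$ and $\psi(B)$ have mean zero and variance one under $\nu$, additive overlap gives
\[
2-2E_\nu[\phi\psi]=\mu^{-1}E[D(\phi-\psi)^2]\ge\mu^{-1}\varepsilon(\mathrm{Var}\,\phi+\mathrm{Var}\,\psi)\ge2\varepsilon .
\]
The last step uses $\mathrm{Var}\,\phi\ge E[D(\phi-E\phi)^2]\ge\mu$, and the same for $\psi$. So $Q$ shrinks the $L^2(\nu)$ norm of mean-zero functions by the factor $1-\varepsilon$. Moreover $|Q\phi|\le\varepsilon^{-1}E|\phi|\le\varepsilon^{-2}E_\nu|\phi|$, and $1/p$ has $\nu$-mean $1/\mu$ on each dimension. Hence
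\begin{equation}\label{eq:mix}
|Q^l(1/p)-1/\mu|\le\varepsilon^{-3}(1-\varepsilon)^{l-1},\qquad l\ge1 .
\end{equation}

Let $L=\lceil2\varepsilon^{-1}\log n\rceil$, let $a_l=(-1)^l$ for $l<L$, and let $a_L=(-1)^L/2$. Define
\[
\theta=\sum_{l=0}^La_lQ^l(1/p),\qquad\delta_i=D_i\big(\theta(t_{g(i)})+\theta(t_{h(i)})\big)-1 .
\]
Since $\sum_la_l=1/2$, \eqref{eq:mix} gives $|\theta|\le K$. Telescoping gives $\theta+Q\theta=1/p-a_L(Q^L-Q^{L+1})(1/p)$. For either end $c$ of edge $i$, it follows that
\begin{equation}\label{eq:calib}
\big|E[\delta_i\mid t_c]\big|=\big|p(\theta+Q\theta)(t_c)-1\big|\le Kn^{-2}.
\end{equation}

\subsubsection*{Step 2: Estimating the weights by a walk}

Let $M=\lceil\log^2n\rceil$ and $s=M(L+1)$. Start at a vertex $c$ that is either a column or a row in $\cR$. At each stage $l=0,\dots,L$, do the following.
\begin{enumerate}
\item Draw $M$ distinct open neighbors of the current vertex, uniformly among those that differ from $c$ and have not been drawn before. The edges leading to them also count as drawn.
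\item Let $S_l$ be the number of these $M$ edges with $D=1$. If $S_l<\varepsilon M/2$, stop and set $Z=0$.
\item Otherwise, if $l<L$, move along one of those $S_l$ edges, chosen uniformly.
\end{enumerate}
If the walk is never stopped, set $Z=\sum_{l=0}^La_l(M+1)/(S_l+1)$. Then $|Z|\le2(L+1)/\varepsilon$. Since $s+1\le k/8$ for large $n$, every single draw is made from at least $k/8$ vertices. Define $\hat\theta_c$ as the average of $Z$ over the randomness of the walk. It is a function of the $D_i$.

\begin{lemma}\label{lem:walk}
With overwhelming probability, $|\hat\theta_c-\theta(t_c)|\lesssim k^{-1/2}$.
\end{lemma}

\begin{proof}
Condition on $t_c$. Every vertex and edge is new when drawn, so it carries a fresh shock. Until the walk stops, the types visited therefore form a Markov chain with kernel $Q$. Given the chain, the $S_l$ are independent binomial variables with $M$ trials and success probability $p$ evaluated at the current type. The walk stops with probability at most $(L+1)e^{-\varepsilon M/8}$. For such a binomial variable $S$,
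\[
E\,\frac{M+1}{S+1}=\frac{1-(1-p)^{M+1}}p .
\]
Hence $|E[\hat\theta_c\mid t_c]-\theta(t_c)|\le1/n$ for large $n$.

Now fix all shocks. For an edge $j$, or a vertex $j\ne c$, let $P_j$ be the probability that the walk draws it. Then $P_j\le8s/k$ and $\sum_jP_j\le2s$. If the shock of $j$ is changed, the two walks can be coupled to agree until $j$ is drawn. So $\hat\theta_c$ changes by at most $4(L+1)P_j/\varepsilon$. The squares of these bounds sum to $V\lesssim1/k$. Apply the first quoted inequality with $t=\sqrt V\log n$.
\end{proof}

For the units of $U$ in rows of $\cR$, define
\[
x_i=D_i\big(\hat\theta_{g(i)}+\hat\theta_{h(i)}\big)-1 .
\]
This vector is observable, $|x_i|\lesssim1$ always, and $1+x_i$ vanishes where $D_i=0$. Write $x_g$ for the block of row $g$, which has fewer than $2k$ entries, and use the same notation for other vectors.

For $\cS\subseteq\cR$, let $\B_\cS$ be generated by all shocks except those of the rows in $\cS$ and of the edges at those rows. A walk touches no row of $\cR$ other than its starting point. So $x_g$ is a function of $\B_\cR$ and of the shocks of row $g$ and its edges. This has two consequences.
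\begin{itemize}
\item Given $\B_\cS$, the blocks $x_g$ with $g\in\cS$ are independent, and their conditional means are the blocks of $b=E[x\mid\B_\cR]$.
\item The blocks $x_g$ with $g\notin\cS$ are $\B_\cS$-measurable.
\end{itemize}
Furthermore,
\begin{equation}\label{eq:base}
E[x_gx_g']\lesssim I,\qquad\text{and}\qquad|b_i|\lesssim k^{-1/2}\ \text{ with overwhelming probability.}
\end{equation}
To see this, write $x=\delta+\Delta$. By Lemma \ref{lem:walk}, $|\Delta_i|\lesssim k^{-1/2}$ with overwhelming probability, and $|\Delta_i|\lesssim1$ always. Thus $E|\Delta_g|^2\lesssim1$. By \eqref{eq:calib}, the off-diagonal entries of $E[\delta_g\delta_g']$ are at most $Kn^{-4}$, so $E[\delta_g\delta_g']\preceq KI$. This proves the first claim. For the second, $b_i=E[\delta_i\mid t_{h(i)}]+E[\Delta_i\mid\B_\cR]$. The first term is bounded by \eqref{eq:calib}. By Markov's inequality, with overwhelming probability the conditional chance that the bound on $\Delta_i$ fails is at most $1/n$, which bounds the second term.

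\subsubsection*{Step 3: One matrix for all mechanisms}

Say that a random vector of length at most $n$ has \emph{order} $r$ if each entry is a polynomial of degree at most $r$ in the entries of $x$, with coefficients that do not depend on $f$ and have absolute sum at most $n^{2r}$.

\begin{lemma}\label{lem:dominate}
Let $u$ have order $r\le1+1/\gamma$, let $\cS\subseteq\cR$, and put $z=E[u\mid\B_\cS]$. Suppose that $Ez_i^2\le\sigma^2$ for all $i$ and all $f\in\F_4$, where $\sigma\ge1/n$. Then there is a matrix $\Sigma$, not depending on $f$, such that $Ezz'\preceq\Sigma$ for all $f\in\F_4$ and $\Sigma_{ii}\lesssim\sigma^2$ for all $i$.
\end{lemma}

\begin{proof}
\emph{A walk that ignores the data.} Let $\Phi$ be the walk from $c$ that draws its $M$ neighbors in random order at each stage, always moves to the first, and never stops. It is independent of the shocks. It lists $s$ distinct vertices and $s$ distinct edges, whose shocks form a vector $\zeta_\Phi$ with $2s$ coordinates. Let $D_{l1}$ be the indicator on the first edge drawn at stage $l$. The walk of Step 2 takes that edge with probability $D_{l1}/S_l$ rather than $1/M$. Therefore
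\[
\hat\theta_c=E_\Phi\Psi(t_c,\zeta_\Phi),\qquad\Psi=Z\prod_{l<L}\frac{MD_{l1}}{S_l},
\]
where $\Psi=0$ if some $S_l<\varepsilon M/2$. The function $\Psi$ depends on $f$ but not on the layout. Also $|\Psi|\le(2/\varepsilon)^{L+1}(L+1)\le n^{K_1}$, where $K_1$ depends only on $\varepsilon$.

\emph{Truncation.} Given $t_c$, take the Hoeffding decomposition $\Psi=\sum_{T\subseteq\{1,\dots,2s\}}\Psi_T$. Here $\Psi_T$ depends only on $t_c$ and the coordinates in $T$, has mean zero in each of those coordinates, and satisfies $|\Psi_T|\le2^{|T|}n^{K_1}$. For a fixed integer $J$, put
\[
\tilde\theta_c=E_\Phi\sum_{|T|\le2J}\Psi_T(t_c,\zeta_\Phi),\qquad\Psi^>=\sum_{|T|>2J}\Psi_T .
\]
With $\Phi'$ an independent copy of $\Phi$,
\[
E(\hat\theta_c-\tilde\theta_c)^2=E_{\Phi,\Phi'}\,E\big[\Psi^>(t_c,\zeta_\Phi)\Psi^>(t_c,\zeta_{\Phi'})\big].
\]
The inner expectation is at most $n^{2K_1}$. It is zero unless the two lists have more than $2J$ items in common. If they share an edge, they also share the vertex that $\Phi'$ drew with it, so they must share at least $J$ vertices. Each of the $s$ draws of $\Phi'$ hits a vertex of $\Phi$ with conditional probability at most $8s/k$. Hence
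\[
E(\hat\theta_c-\tilde\theta_c)^2\le n^{2K_1}(8s^2/k)^J .
\]
Since $k\ge n^\gamma$, a suitable $J$ makes this smaller than any given negative power of $n$. Whatever the fixed value of $J$, we have $|\tilde\theta_c|\le n^{K_1+1}$ for large $n$.

Define $\tilde x$, $\tilde u$ and $\tilde z$ by using $\tilde\theta$ in place of $\hat\theta$. Replacing the factors of each monomial one at a time shows that, for some $J=J(\varepsilon,\gamma)$,
\[
E|z-\tilde z|^2\le E|u-\tilde u|^2\le n^{-2}.
\]

\emph{Counting.} Each entry of $\tilde u$ is a linear combination, with coefficients free of $f$, of products $\Xi$ of at most $r$ factors. Each factor is an indicator $D_i$ times a component $\Psi_T$ with $|T|\le2J$, so it has at most $2J+3$ shocks as arguments. Each entry of $M_f=E_f[\tilde z\tilde z']$ is then a linear combination, with coefficients free of $f$, of the numbers
\[
E_f\big[E_f(\Xi\mid\B_\cS)\,E_f(\Xi'\mid\B_\cS)\big].
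\]
Vertex shocks are i.i.d., and so are edge shocks. As a function of $f$, such a number is therefore determined by three things:
\begin{itemize}
\item the factors in $\Xi$ and $\Xi'$, each described by its set $T$ and the dimension of its starting vertex;
\item which of their arguments coincide;
\item which of their arguments are $\B_\cS$-measurable.
\end{itemize}
There are at most $K(2s+1)^{4rJ}\lesssim1$ possibilities. So the matrices $M_f$ span a linear space of dimension $d\lesssim1$.

\emph{Domination.} The $M_f$ are positive semidefinite with diagonal entries at most $4\sigma^2$, so their closure is compact. In coordinates on their span, choose $M_1,\dots,M_d$ from the closure to maximize the absolute value of the determinant. This is a barycentric spanner \citep{awerbuch2008}: by Cramer's rule, every $M_f$ equals $\sum_jc_jM_j$ with $|c_j|\le1$. Hence $M_f\preceq\sum_jM_j$, and $\Sigma=2\sum_jM_j+2n^{-2}I$ has the required properties.
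\end{proof}

\subsubsection*{Step 4: Predicting one half from the other}

\begin{lemma}\label{lem:split}
Let $\Sigma$ be positive semidefinite, of size at most $n$, with coordinates divided into blocks $g$. Suppose that $\lambda>0$ and $\|\Sigma_{gg}\|\le\lambda/(9\log2n)$ for all $g$. Then the blocks can be divided into two parts, $1$ and $2$, with the following property. Put $\Pi_1=\Sigma_{12}(\Sigma_{22}+\lambda I)^{-1}$. For every random vector $u$ with $Euu'\preceq\Sigma+\lambda I$,
\[
E[(u_1-\Pi_1u_2)(u_1-\Pi_1u_2)']\preceq5\lambda I,\qquad E[(\Pi_1u_2)(\Pi_1u_2)']\preceq\Sigma_{11},\qquad\|\Pi_1\|\le n .
\]
The same holds with the parts exchanged.
\end{lemma}

\begin{proof}
Write $\Sigma=XX'$ with $X$ square, and let $X_g$ be the rows of $X$ in block $g$. Put $\Lambda=\lambda I+X'X$ and $T_g=\Lambda^{-1/2}X_g'X_g\Lambda^{-1/2}$. Then $\sum_gT_g\preceq I$ and $\|T_g\|\le\|\Sigma_{gg}\|/\lambda$, so $\|\sum_gT_g^2\|\le1/(9\log2n)$. By the second quoted inequality, there are signs with $\|\sum_gs_gT_g\|\le1/2$. Divide the blocks according to these signs. For either part $j$,
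\[
\lambda I+X_j'X_j\succeq\lambda I+\tfrac12X'X-\tfrac14\Lambda\succeq\tfrac14\Lambda .
\]
The first second moment matrix in the lemma is at most
\[
\lambda I+\Sigma_{11}-\Sigma_{12}(\Sigma_{22}+\lambda I)^{-1}\Sigma_{21}=\lambda I+\lambda X_1(\lambda I+X_2'X_2)^{-1}X_1'\preceq\lambda I+4\lambda X_1\Lambda^{-1}X_1'\preceq5\lambda I .
\]
The second is at most $\Sigma_{12}(\Sigma_{22}+\lambda I)^{-1}\Sigma_{21}\preceq\Sigma_{11}$. Finally, $\|\Pi_1\|\le\operatorname{tr}\Sigma/\lambda\le n$.
\end{proof}

\subsubsection*{Step 5: The recursion}

Let $r_0=\lceil\log n/\log k\rceil$, so that $r_0\le1+1/\gamma$ and $n\le k^{r_0}\le n^2$. A \emph{task of level} $r$ is a pair $(\cS,v)$, where $\cS\subseteq\cR$ and $v$ is a vector indexed by the units of $U$ in the rows of $\cS$. It must satisfy three requirements:
\begin{itemize}
\item $v$ has order $r$;
\item $v$ is $\B_\cS$-measurable;
\item $Ev_i^2\lesssim k^{-r}$ for all $i$ and all $f\in\F_4$.
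\end{itemize}
The only task of level zero is $(\cR,\one)$. The constants hidden in $\lesssim$ may grow with $r$, which is harmless because $r_0$ is bounded. I show by downward induction on $r$ that every task has observable weights $q(v)$, vanishing where $D_i=0$, with
\begin{equation}\label{eq:task}
E[(q(v)-v)(q(v)-v)']\lesssim I\qquad\text{for all }f\in\F_4 .
\end{equation}
At level zero, this is Proposition \ref{prop:piece}.

At level $r_0$, take $q(v)=0$. This works because $E|v|^2\lesssim nk^{-r_0}\le1$.

Let $r<r_0$, and put $u=x\odot v$, with $x$ restricted to the rows of $\cS$. Then $u$ has order $r+1$, and $z=E[u\mid\B_\cS]=b\odot v$. Both $b$ and $v$ are bounded by fixed powers of $n$, so \eqref{eq:base} gives $Ez_i^2\lesssim k^{-r-1}$. Lemma \ref{lem:dominate} provides a matrix $\Sigma$, free of $f$, with
\[
Ezz'\preceq\Sigma,\qquad\Sigma_{ii}\lesssim k^{-r-1},\qquad\|\Sigma_{gg}\|\le\operatorname{tr}\Sigma_{gg}\lesssim1 .
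\]
The last bound holds because a block has fewer than $2k$ entries.

Given $\B_\cS$, the blocks of $u-z$ are independent with mean zero. So $Euu'-Ezz'$ is block diagonal, and its blocks are at most $E[u_gu_g']$. These satisfy $E[u_gu_g']\lesssim I$: for $r=0$ by \eqref{eq:base}, and for $r\ge1$ because $E|u_g|^2\lesssim k\cdot k^{-r}$. Hence there is a $\lambda\lesssim1$, free of $f$, that meets the condition of Lemma \ref{lem:split} and has $Euu'\preceq\Sigma+\lambda I$.

That lemma divides $\cS$ into $\cS_1$ and $\cS_2$. Put $v_1=\Pi_1u_2$ and $v_2=\Pi_2u_1$. Then $(\cS_1,v_1)$ is a task of level $r+1$, for the following reasons.
\begin{itemize}
\item The rows of $\Pi_1$ have absolute sums at most $n^2$, and the entries of $u$ have coefficient sums at most $n^{2r}$. So $v_1$ has order $r+1$.
\item The vector $u_2$ is $\B_{\cS_1}$-measurable, because $v$ and the blocks $x_g$ with $g\in\cS_2$ are.
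\item The second moments of the entries of $v_1$ are at most $\Sigma_{ii}\lesssim k^{-r-1}$.
\end{itemize}
The same is true of $(\cS_2,v_2)$. Define
\[
q(v)=(\one+x)\odot v-\begin{pmatrix}q(v_1)\\ q(v_2)\end{pmatrix}.
\]
These weights are observable and vanish where $D_i=0$. Their error is
\[
q(v)-v=\begin{pmatrix}u_1-\Pi_1u_2\\ u_2-\Pi_2u_1\end{pmatrix}-\begin{pmatrix}q(v_1)-v_1\\ q(v_2)-v_2\end{pmatrix}.
\]
Each of the four subvectors has second moment matrix $\lesssim I$, by Lemma \ref{lem:split} or by the induction hypothesis. This proves \eqref{eq:task}, and with it Proposition \ref{prop:piece}. \qed

\begin{proof}[Proof of Corollary \ref{cor:sample}]
Condition on the sample and apply Theorem \ref{thm:main}(b) to its layout.
\end{proof}

\subsection{Proofs for Section \ref{sec:minimax}}

\begin{proof}[Upper bounds in Theorems \ref{thm:minimax} and \ref{thm:hetero}]
Theorem \ref{thm:main} covers $j=4,5$.

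For $j=1$, let $\bar y$ be the population mean in the arm, and estimate it by the observed mean, or by zero if nothing is observed. Put $S=\sum_iD_i$ and $V=\sum_iD_i(y_i-\bar y)$. Then $ES\ge n\varepsilon$ and $EV=0$. At most $\Gamma_1$ ordered pairs of units share a cluster, so $S$ and $V$ have variance at most $\Gamma_1$. The error equals $V/S$ when $S\ge n\varepsilon/2$, and is at most $2$ otherwise. By Chebyshev's inequality, the mean squared error is at most $20\Gamma_1/(n\varepsilon)^2$. The argument uses only equal marginal probabilities and the independence of units with no common cluster, so it also applies in Theorem \ref{thm:hetero}.

For $j=2$, number the units within each $G$ cluster to form layers. Each layer has cost $K\log n$ by Lemma \ref{lem:stars}(b). Apply \eqref{eq:layers} with $l(i)\le N^G_{g(i)}$.

For $j=3$, apply Lemma \ref{lem:cores} to the whole population. Property (i) gives $k\,\cl(U^+)\le2|U^+|$, so $k|U|\le2|U^+|^2/\cl(U^+)\le2\Gamma_3$. The outcome total over each piece is thus estimated with mean squared error at most $K\Gamma_3\log n$. Summing over the pieces by Minkowski's inequality gives $K\Gamma_3\log^3n$.
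\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ci}]
Coverage follows from Theorem \ref{thm:main} and Chebyshev's inequality. For the lower bound, use the coin mechanism and the sign prior of Appendix \ref{sec:lower}, with cells as groups for $j=4$ and single units for $j=5$. Redraw the signs of the untreated groups. This gives a second population, with effect $\tau'$, that has the same joint law with the assignment and yields the same data. The interval contains both $\tau$ and $\tau'$ with probability at least $1-2\alpha\ge0.8$.

Now $X=n(\tau-\tau')=\sum_cN_c\eta_c$, where the $\eta_c$ are independent and symmetric with $E\eta_c^2=1$ and $E\eta_c^4=4$. So $EX^2=\Gamma_j$ and $EX^4\le4\Gamma_j^2$. The Paley--Zygmund inequality gives $P(|X|\ge\sqrt{\Gamma_j}/10)\ge0.99^2/4>0.24$. With probability at least $0.04$, the interval therefore has length at least $\sqrt{\Gamma_j}/(10n)$.
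\end{proof}

\end{document}
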